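\documentstyle[preprint,aps]{revtex}
\begin{document}
\draft
\title{Proof of Hysteresis between Plasma and Insulating Gas in a Many-Body Coulomb System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an insulating gas of bound pairs and an ionized plasma can both be long-lived at the same density and temperature. The model consists of classical electrons and holes with a soft-core Coulomb interaction, reacting with neutral excitons in $d=1$, 2 or 3 dimensions. No screening approximation is made, all spatial fluctuations are kept, and the bounds on the decay rates per unit volume are uniform in the sample size. At large coupling $\Gamma\propto1/T$ and over a wide range of the fugacity $z$, the barrier which protects the gas is of order $\ln^{d+1}\Gamma/\ln^d z$. It vanishes at $z\sim\Gamma^{d/4}$, far below the exponentially large threshold predicted by Debye theory.
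\end{abstract}
\pacs{PACS numbers: 05.70.Fh, 52.25.Kn, 64.60.My, 71.35.-y}

A neutral mixture of positive and negative charges can lower its Coulomb energy in two ways. The charges can bind into pairs, or they can stay free and screen each other. The passage between these states, the Mott transition \cite{mott}, is studied in dense hydrogen and in photoexcited semiconductors. Experiments on excitons have found it to be gradual in some systems \cite{kappei} and abrupt in others \cite{sekiguchi-prl,mohapatra}.

Since only free charges screen, each state tends to sustain itself. Snoke and Crawford \cite{sc} put a Debye-screened binding energy into a homogeneous rate equation and found numerically that two stable solutions can exist at one density and temperature. Bistability, fronts and droplets had been found in related equations for hydrogen by Kremp et al.\ \cite{kremp}. Later work has refined the mass-action theory \cite{snoke08,sekiguchi}, replaced static screening by Green's function methods \cite{green}, and applied dynamical mean-field theory \cite{guerci}. All of these calculations rest on a self-consistent closure, which can have several solutions even if fluctuations quickly destroy all but one. Simulations and the random phase approximation indicate a transition between paired gas and plasma for classical soft charges \cite{urpm}. The classic rigorous results, on screening \cite{brydges} and on the Saha equation \cite{saha}, concern dilute systems in equilibrium. We know of no proof that the hysteresis survives in a many-body Coulomb system.

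In this paper, we give such a proof. As in Ref.\ \cite{sc}, the carriers obey Maxwell-Boltzmann statistics and the excitons form an ideal neutral species. The Coulomb interaction of the carriers, however, is treated exactly, apart from a soft core at short distance. We bound the lifetimes of both states, find the height of the nucleation barrier up to constant factors, and locate the density at which this barrier disappears. The results are asymptotic at low temperature.

{\bf Model and kinetics.} Lengths are measured in units of the core radius $a$, and energies in units of $k_BT$. The sample is any union of $V$ cells of the unit cubic lattice in $d=1$, 2 or 3 dimensions. The cells serve only for counting; the particles move in the continuum. The carriers (electrons and holes) have signs $s_i=\pm1$ and energy
\begin{equation}
U=\frac{\Gamma}{2}\sum_{i,j}s_is_j\,v(r_i-r_j),\qquad v(r)=\frac{1}{\sqrt{1+r^2}},\qquad \Gamma=\frac{e^2}{\epsilon ak_BT}.
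\end{equation}
The terms $i=j$ are included, so that $U\ge0$. A pair at one point has zero energy, and separating it costs $\Gamma$. A configuration of $N$ electrons, $N$ holes and $N_x$ excitons has the weight
\begin{equation}
\frac{z^{2N}(\kappa z^2)^{N_x}}{(N!)^2N_x!}\,e^{-U}. \label{weight}
\end{equation}
The mass-action constant $\kappa$ contains the masses and spin degeneracies, and may depend on $T$ in any way. The excitons form a Poisson gas independent of the carriers. The mean pair density is therefore $n=n_e+\kappa z^2$, where $n_e$ is the mean of $N/V$.

The kinetics may be any Markov jump process in detailed balance with (\ref{weight}) whose moves are of three kinds: hops of one or two particles, ionization of an exciton into an electron and a hole at most unit distance apart, and the reverse reaction. The rates may depend on the whole configuration. We require only that the total rate of the moves which alter a given cell never exceed a constant $A$. Local Metropolis kinetics is an example. Since $N+N_x$ is conserved, detailed balance does not involve $z$, and the same kinetics can be started from states with different $z$.

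Following Penrose and Lebowitz \cite{penrose}, we define a state by conditioning (\ref{weight}) on a set $S$ of configurations. Let $VI$ be the mean rate, in this state, of the moves which leave $S$. The process with these moves suppressed still obeys detailed balance, so the state is stationary for it. It agrees with the true process until the first exit. Hence {\em the probability of leaving $S$ by time $t$ is at most $VIt$}, and we call $I$ the escape rate per cell.

We use two kinds of state. In the plasma $S_p$, every cell holds at least $z$ carriers. In the gas $S_m$, with $m$ an even integer, every cell holds at most $m$.

To define a barrier, fix one cell and any condition on the carriers in the other cells. Let $Z_j$ be the total weight of the allowed carrier configurations with $j$ carriers in the chosen cell. The free energy of these $j$ carriers is $F(j)=-\ln(Z_j/Z_0)$.

{\bf Exact results.} Throughout, $c$ and $C$ denote small and large positive constants which depend only on $d$, and $\Gamma$ exceeds such a constant. Put
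\begin{equation}
\Lambda=\ln^{d+1}\Gamma,\qquad W=\Lambda/\ln^d z .
\end{equation}
The following statements hold for every sample, every $\kappa$ and every allowed kinetics.

(i) {\em Plasma.} If $C\Lambda\le z\le\Gamma$, the state $S_p$ satisfies
\begin{equation}
I\le Ae^{-z/10},\qquad |n_e-z|\le C\sqrt{z\Lambda},\qquad \overline U+H\le C\Lambda V. \label{plasma}
\end{equation}
Here $\overline U$ is the mean energy, and $H\ge0$ is the entropy of the carrier distribution relative to an ideal gas with density $z$ of each sign.

(ii) {\em Gas.} For every $z$, the state $S_0$ has $I\le CAz^2\Gamma^{-d/2}$. If $C\le z\le\Gamma^c$, there is an even $m\ge2$ for which $S_m$ satisfies
\begin{equation}
I\le Ae^{-cW},\qquad n_e\le z^{-2},\qquad F(m)\ge cW. \label{gas}
\end{equation}

(iii) {\em Barrier.} Whatever the condition on the other cells, for all even $j\le2z$,
\begin{equation}
F(j)\le CW\quad\mbox{if }\ln^9\Gamma\le z\le\Gamma,\qquad
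F(j)\le0\quad\mbox{if }C\Gamma^{d/4}\le z\le\Gamma .
\end{equation}

(iv) {\em Equilibrium.} In the unrestricted state, $n_e\le z/10$ for $z\le c\Lambda$, while $|n_e-z|\le C\sqrt{z\Lambda}$ for $C\Lambda\le z\le\Gamma$.

For $z\gg\Lambda$, the last bound in (\ref{plasma}) shows that the carriers are nearly ideal. Their energy per particle, which is $\Gamma/2$ for an isolated carrier, has been screened to much less than $k_BT$. Statements (ii) and (iii) together show that the barrier is of order $W$ for $\ln^9\Gamma\le z\le\Gamma^c$. The next four sections give the proofs.

{\bf Field representation.} The Fourier transform of $v$ is $\hat v(q)=2K_0(q)$, $2\pi e^{-q}/q$ or $4\pi K_1(q)/q$ for $d=1$, 2 or 3. In each case
\begin{equation}
\hat v(q)\ge ce^{-2q},\qquad \int\hat v(q)\,e^{q/2}d^dq<\infty. \label{fourier}
\end{equation}
We use the sine-Gordon transformation \cite{sg}. Let $\phi=\theta+\phi_0$, where $\phi_0$ is the centered Gaussian field with covariance $\Gamma v$ and $\theta$ is independent and uniform on $[-\pi,\pi]$. Brackets denote the average over $\phi$. Then $\langle\exp[i\sum_js_j\phi(r_j)]\rangle$ equals $e^{-U}$ for a neutral configuration and zero otherwise. The total weight of the configurations with $j_b$ carriers in each cell $b$ is therefore
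\begin{equation}
\Bigl\langle\prod_b\frac{(2zX_b)^{j_b}}{j_b!}\Bigr\rangle,\qquad X_b=\int_b\cos\phi(r)\,d^dr. \label{sg}
\end{equation}
We drop the label $b$ when only one cell is involved.

Two lower bounds follow. The first is, for even $k$,
\begin{equation}
Z_{j+k}\ge Z_j\,\frac{(2z)^kj!}{(j+k)!}\,\langle X^k\rangle . \label{insert}
\end{equation}
It uses the familiar charge-reversal argument \cite{sg,griffiths}. Write $Z_{j+k}$ as $(2z)^{j+k}/(j+k)!$ times an average over $j+k$ carriers with uniform positions and random signs in the cell, integrated over the carriers outside. Keep only the terms in which the last $k$ carriers are neutral. Reversing their signs preserves their own energy and reverses their interaction with all the others. The Boltzmann factor of that interaction thus becomes a hyperbolic cosine, which is at least one. What remains factorizes into (\ref{insert}).

The second bound is, for even $k\le2\Gamma$ and $0<\ell\le1$,
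\begin{equation}
\langle X^k\rangle\ge\ell^{dk}\exp\Bigl[-C\ln\Gamma\,\Bigl(1+\frac{\ln\Gamma}{\ln(2/\ell)}\Bigr)^d\Bigr]. \label{flat}
\end{equation}
Since $\langle X^k\rangle$ is an integral of a nonnegative function of $k$ positions, it can only decrease if the integral defining $X$ is restricted to a subcube of side $\ell$. The $k$th power of the restricted integral is nonnegative, and is at least $\ell^{dk}/2$ if $|\phi|\le2/\Gamma$ on the subcube. The condition $|\theta|\le1/\Gamma$ has probability $1/\pi\Gamma$. It remains to estimate the probability that $|\phi_0|\le1/\Gamma$ on the subcube.

Suppose first that $\ell\le1/48$, and expand $\phi_0=\sum_\alpha a_\alpha r^\alpha$ about the center. By (\ref{fourier}), a derivative of order $h=|\alpha|$ has variance at most $C\Gamma4^h(2h)!$. Since $(2h)!\le4^h(h!)^2$ and $h!/\alpha!\le3^h$, the standard deviation of $a_\alpha$ is at most $C\sqrt\Gamma\,12^h$. It suffices to impose $|a_\alpha|(\ell/2)^h\le2^{-h-d}/\Gamma$ for all $\alpha$. This allows $a_\alpha$ a range of at least $x_h=c\Gamma^{-3/2}(12\ell)^{-h}$ standard deviations.

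By \v{S}id\'ak's inequality \cite{sidak}, the probability that centered, jointly Gaussian variables all lie in given symmetric intervals is at least the product of the separate probabilities. Let $h_0$ be the first $h$ with $x_h\ge2$, so that $h_0\le C[1+\ln\Gamma/\ln(2/\ell)]$. There are at most $h_0^d$ coefficients with $h<h_0$, and each contributes a factor of at least $c\Gamma^{-3/2}$. Each of the others contributes at least $1-e^{-x_h^2/2}$, with $x_h\ge2\cdot4^{h-h_0}$, and their product is at least $\exp(-Ch_0^{d-1})$. This gives (\ref{flat}). For $\ell>1/48$, cover the subcube by $48^d$ cubes of side $1/48$ and apply the same inequality to all their coefficients at once.

In particular, $\ell=1$ gives $\langle X^k\rangle\ge e^{-B}$, where $B$ is a fixed multiple of $\Lambda$.

{\bf Stability of the plasma.} A move can leave $S_p$ only through a cell holding $j$ carriers with $z\le j<z+2$. Take an even $k$ with $z/2\le k<z/2+2$. By (\ref{insert}), the probability in $S_p$ that a given cell holds $j$ carriers is at most
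\begin{equation}
\frac{Z_j}{Z_{j+k}}\le e^B\Bigl(\frac{j+k}{2z}\Bigr)^k\le e^B(0.8)^{z/2}.
\end{equation}
There are two values of $j$, so $I\le Ae^{-z/10}$ when $z\ge200B$.

Next, let $Z_p$ be the total carrier weight of $S_p$. Fill the cells one at a time with $k=2\lfloor z\rfloor$ carriers. Equation (\ref{insert}) and Stirling's formula give
\begin{equation}
Z_p\ge\Bigl[\frac{(2z)^k}{k!}\,e^{-B}\Bigr]^V\ge e^{(2z-2B)V}.
\end{equation}
On its support, the carrier distribution has density $e^{2zV-U}/Z_p$ relative to the ideal gas. Hence $\overline U+H=2zV-\ln Z_p\le2BV$. The relative entropy is at least its minimum at the given mean carrier number,
\begin{equation}
H\ge2V\,[\,n_e\ln(n_e/z)-n_e+z\,].
\end{equation}
Since $\overline U\ge0$, this yields $|n_e-z|\le C\sqrt{zB}$ and proves (i). The unrestricted state has total weight at least $Z_p$, so the same argument proves the second half of (iv).

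{\bf Stability of the gas.} Consider first $S_0$. By detailed balance, the flux out of $S_0$ equals the flux into it, which comes from configurations with a single electron-hole pair at distance at most one. Therefore
\begin{equation}
I\le Az^2\int_{|r|\le1}e^{-\Gamma[1-v(r)]}d^dr\le CAz^2\Gamma^{-d/2}.
\end{equation}

This estimate only counts the first ionization event. To show that such events do not start an avalanche, we need an upper bound on the moments of $X_b$ which holds whatever the other cells do.

Let $z\le\Gamma$, and let $f$ be a positive function on $[-2z,2z]$ with $|(\ln f)'|\le\Gamma$ and $\max f/\min f\le R$. Put $\Omega(\phi)=\prod_bf(2zX_b)$, and let $\langle\cdot\rangle_f$ be the normalized average with weight $\Omega$. We claim that for all integers $k\ge1$ and $1\le J\le10^{-3}\ln\Gamma$,
\begin{equation}
\langle X_b^{2k}\rangle_f\le5R^M\Bigl[\Gamma^{-J^d/9}+\bigl(C_0\Gamma^{-1/(48J)}\bigr)^{2k}\Bigr], \label{key}
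\end{equation}
where $M=80^d$ and $C_0$ is a constant. The idea is to add to $\phi$ a random, localized, rapidly varying function. This changes the weight only in $M$ cells, but makes $\cos\phi$ oscillate in the cell $b$. There are three steps.

{\em Construction of the shift.} Take $b=[0,1]^d$. Let $P(r)=\sum p_\alpha r^\alpha$, summed over the nonzero $\alpha\in\{0,\ldots,J\}^d$. The $p_\alpha$ are independent, and each is the difference of two independent variables uniform on $[-\Gamma^{1/4}/2,\Gamma^{1/4}/2]$. Let $\chi$ be the indicator of $[-20,20]^d$ convolved with a Gaussian of variance $30/\ln\Gamma$ in each coordinate, and set $\psi=\chi P$.

Write $\rho=\max_i|r_i|$. Gaussian tail bounds give $1-\chi\le\Gamma^{-5}$ on $b$, and $\chi\le\Gamma^{-\rho^2/240}$ for $\rho\ge40$. For $y=0$ or $y\in\{\pm1\}^d$ we also have
\begin{equation}
|\chi(r+iy)|\le\Gamma^{1/20}\chi(r),\qquad |P(r+iy)|\le\Gamma^{1/4}(2\rho+2)^{dJ}.
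\end{equation}
It follows that $|\psi-P|\le\Gamma^{-4}$ on $b$, that $|\psi|\le\Gamma^{-\rho^2/300}$ for $\rho\ge40$, and that $\int|\psi(r+iy)|^2d^dr\le C\Gamma^{2/3}$. By (\ref{fourier}) and Plancherel's theorem,
\begin{equation}
\|\psi\|^2\equiv\int\frac{|\hat\psi|^2}{\Gamma\hat v}\frac{d^dq}{(2\pi)^d}
\le\frac C\Gamma\sum_{y\in\{\pm1\}^d}\int|\psi(r+iy)|^2d^dr\le1 .
\end{equation}

{\em Removal of the other cells.} The shift by $\psi$ changes the factor of each of the $M$ cells in $[-40,40]^d$ by a ratio of at most $R$. The remaining cells change $\ln\Omega$ by at most $2z\Gamma\sum_{b'}\sup_{b'}|\psi|\le1$ in total. Thus $\Omega(\phi+\psi)\ge\Omega(\phi)/(eR^M)$.

The Cameron-Martin formula \cite{bogachev} states that $\langle\Phi(\phi)\rangle=\langle\Phi(\phi+\psi)\exp(-Y_\psi-\|\psi\|^2/2)\rangle$, where the Gaussian variable $Y_\psi$ is linear in $\psi$. Applied to $\Phi=\Omega(\phi)X_b(\phi-\psi)^{2k}$, it gives
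\begin{equation}
\langle X_b(\phi-\psi)^{2k}\rangle_f\ge e^{-3/2}R^{-M}\langle X_b(\phi)^{2k}e^{-Y_\psi}\rangle_f .
\end{equation}
Now average over $\psi$, denoting this average by ${\rm E}$. Since $\psi$ and $-\psi$ have the same law, ${\rm E}\,e^{-Y_\psi}\ge1$. Hence
\begin{equation}
\langle X_b^{2k}\rangle_f\le5R^M\sup_\phi{\rm E}\Bigl|\int_be^{i(\phi-\psi)}\Bigr|^{2k}
=5R^M\,{\rm E}\Bigl|\int_be^{i\psi}\Bigr|^{2k}. \label{local}
\end{equation}
To see the last equality, expand the power as an integral over $2k$ points. Because $\psi$ is the difference of two independent copies of one random function, ${\rm E}\exp[i\sum_j\pm\psi(r_j)]$ is nonnegative. The supremum is therefore attained at $\phi=0$.

{\em The oscillatory integral.} This step is a standard sublevel-set argument \cite{oscillatory}, which we repeat to control the dependence on $J$. Let $g$ be a polynomial of degree at most $J$ on $[0,1]$, with a coefficient of modulus at least $D$. Suppose that $|g|\le t$ on a set of measure $u>0$. This set contains points $x_0,\ldots,x_J$ with $|x_i-x_j|\ge u|i-j|/J$. Lagrange interpolation then gives
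\begin{equation}
D\le t\sum_{i=0}^J\frac{(2J/u)^J}{i!\,(J-i)!}\le t\,(4e/u)^J,
\end{equation}
so that $u\le4e(t/D)^{1/J}$. Applying this to one variable at a time gives $u\le C(t/D)^{1/(dJ)}$ on $[0,1]^d$, for degree at most $J$ in each variable and $t\le D$.

Suppose now that some $|p_\alpha|\ge D=\Gamma^{1/8}$. Choose a coordinate $i$ with $\alpha_i\ge1$, and take $g=\partial_iP$ and $t=\Gamma^{1/16}$. On each line in direction $i$, the set where $|g|>t$ splits into at most $3J$ intervals on which $g$ is monotone. By van der Corput's lemma, the integral of $e^{iP}$ over each of these has modulus at most $3/t$. Therefore
\begin{equation}
\Bigl|\int_be^{i\psi}\Bigr|\le C\Gamma^{-1/(16dJ)}+9J\Gamma^{-1/16}+\Gamma^{-4}\le C_0\Gamma^{-1/(48J)}.
\end{equation}
There are at least $J^d$ coefficients, each with probability density at most $\Gamma^{-1/4}$. The probability that all are smaller than $\Gamma^{1/8}$ in modulus is thus at most $(2\Gamma^{-1/8})^{J^d}\le\Gamma^{-J^d/9}$. With (\ref{local}), this proves (\ref{key}).

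We now apply (\ref{key}) to the gas. By (\ref{sg}), the state $S_m$ corresponds to $f(t)=\sum_{j\le m}t^j/j!$. For even $m$ and $u>0$, Taylor's formula gives
\begin{equation}
f(-u)=e^{-u}+\frac1{m!}\int_0^u(u-s)^me^{-s}ds .
\end{equation}
The last term is at least $u^m/[e(m+1)!]$ when $u\ge1$. Consequently $f(t)\ge e^{-m-1}$ and $t^m/m!\le e(m+1)f(t)$ for all real $t$. Since $f'=f-t^m/m!$, we have $|(\ln f)'|\le e(m+1)$. For $m\ge2$ and $z\ge C$ we may take $R=z^{2m}$, which exceeds $e^{m+1}(1+2z)^m$.

Choose
\begin{equation}
J=\Bigl\lfloor\frac{\ln\Gamma}{480\ln z}\Bigr\rfloor,\qquad L=J^{d+1},\qquad k=3L,
\end{equation}
and let $m$ be the largest even integer not exceeding $L/M$. For $C\le z\le\Gamma^c$, the hypotheses of (\ref{key}) hold, $m\ge2$, and $m\ln z\ge cW$. Moreover $R^M\le z^{2L}$, and each term in the bracket of (\ref{key}) is at most $z^{-48L}$. By Markov's inequality, the event $|X_b|>z^{-4}$ has probability at most $z^{-21L}$ in $\langle\cdot\rangle_f$.

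The probability that cell $b$ holds $j$ carriers is $\pi_j=\langle t^j/[j!f(t)]\rangle_f$, with $t=2zX_b$. On the rare event just described, the integrand has modulus at most $z^{2m}\le z^{2L}$. Off that event, $|t|\le2z^{-3}$ and $f(t)\ge1/2$. Thus
\begin{equation}
\pi_j\le2\,(2z^{-3})^j/j!+z^{-19L}\qquad(1\le j\le m).
\end{equation}
Summing gives $\sum_jj\pi_j\le z^{-2}$ and $\pi_{m-1}+\pi_m\le z^{-m}$. A move can leave $S_m$ only through a cell holding $m-1$ or $m$ carriers, so $I\le Az^{-m}$. Since $\pi_0\ge1/2$, we also have $F(m)\ge m\ln z-\ln2$. This proves (ii).

The unrestricted state corresponds to $f(t)=e^t$ and $R=e^{4z}$, and $n_e/z$ is the average of $\langle X_b\rangle_f$ over the cells. Take $J=\lfloor\eta\ln\Gamma\rfloor$, with $\eta\le10^{-3}$ so small that $C_0e^{-1/(48\eta)}\le1/20$, and take $k=\lfloor J^d\ln\Gamma/60\rfloor$. Then (\ref{key}) gives $\langle X_b^{2k}\rangle_f\le10\,e^{4zM}20^{-2k}$, which is at most $10^{-2k}$ for $z\le c\Lambda$. H\"older's inequality completes the proof of (iv).

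{\bf Height of the barrier.} By (\ref{insert}), $e^{-F(j)}\ge G_j\equiv(2z)^j\langle X^j\rangle/j!$ for even $j$. Let $\ln^9\Gamma\le z\le\Gamma$. Using (\ref{flat}) with $\ell^d=z^{-1/2}$ for small $j$, and with $\ell=1$ for large $j$, we find
\begin{eqnarray}
G_j&\ge&\frac{(2\sqrt z)^j}{j!}\,e^{-CW}\ge e^{-CW}\qquad(j\le\sqrt z), \label{small}\\
G_j&\ge&2^{\sqrt z}e^{-B}\ge1\qquad(\sqrt z\le j\le2z).
\end{eqnarray}
This proves the first half of (iii).

If $z\ge\Gamma^{d/4}$, then $e^{CW}$ is at most a fixed power of $z$. The factor $(2\sqrt z)^j/j!$ in (\ref{small}) increases with $j$, so $G_j\ge1$ once $j$ exceeds some constant $j_1$. For $j\le j_1$ we use $1-v(r)\le r^2/2$, which gives $\langle X^2\rangle\ge c\Gamma^{-d/2}$. Jensen's inequality then yields $G_j\ge(cz^2\Gamma^{-d/2})^{j/2}/j!$. This is at least one when $z\ge C\Gamma^{d/4}$, which completes the proof of (iii).

{\bf Regions of phase space.} Fix the pair density $n$. Give the gas the fugacity $z_g=(n/\kappa)^{1/2}$, and give the plasma the fugacity $z_p<z_g$ which solves $z_p+\kappa z_p^2=n$. Suppose that, as $T\rightarrow0$,
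\begin{equation}
z_p\gg\ln^{d+1}\Gamma,\qquad z_g\ll\Gamma^{d/4}.
\end{equation}
By (i) and (ii), both states then have mean density $n$, up to a vanishing relative error, and both have $I/A\rightarrow0$. {\em Under the same kinetics, a sample prepared as a gas stays a gas and a sample prepared as a plasma stays a plasma, for all times $t\ll1/VI$.}

The ionized fraction $n_e/n$ tends to zero in the gas, and is asymptotic to $1/(1+\kappa z_p)$ in the plasma. When $\kappa n\ll1$, the plasma is almost fully ionized and the conditions become
\begin{equation}
\ln^{d+1}\Gamma\ll n\ll\kappa\,\Gamma^{d/2}. \label{window}
\end{equation}
For example, take $\kappa=\ln^{-12}\Gamma$ and $n=\ln^{10}\Gamma$. The two ionized fractions tend to 0 and 1, and both values of $I/A$ vanish faster than any power of $T$. This is not because ionization is frozen. By (\ref{insert}), a cell of the gas holds two carriers with probability at least $cz_g^2\Gamma^{-d/2}$, which is far larger than $I/A$.

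A simple picture accounts for the form of $W$. A droplet of size $\ell$ must cancel about $[\ln\Gamma/\ln(1/\ell)]^d$ multipole moments, each at an entropy cost of order $\ln\Gamma$. In return it gains the entropy of about $z\ell^d$ free carriers. The gain overtakes the cost near $\ell=z^{-1/d}$, where the cost is of order $W$. The plasma is stable because a whole cell pays only $\Lambda$, shared among $2z$ carriers.

Both edges of the region differ from those of the Debye closure. Applied to the present model in $d=3$, the rules of Refs.\ \cite{sc,snoke08} place the Mott density at $n\sim1/\Gamma$ and the ionization catastrophe at $n\sim\kappa e^\Gamma/\Gamma^2$. By (iv), a nearly ideal plasma becomes the equilibrium state only at $z\sim\ln^4\Gamma$. By (ii) and (iii), the barrier disappears already at $n\sim\kappa\Gamma^{3/2}$. At this density the classically bound pairs, of which there are about $z^2\Gamma^{-3/2}$ per cell, begin to overlap. These pairs are neutral, and the Debye closure omits them.

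{\bf Application to experiment.} The two initial states correspond to resonant creation of excitons and to excitation above the band gap, the comparison made for Cu$_2$O in Ref.\ \cite{sc}. The results show that such a dependence on history can survive the exact treatment of screening and of spatial fluctuations. They also cover layers and wires, and they do not require a singularity of the equilibrium free energy. Observing hysteresis on a finite time scale is therefore not in itself proof of a first-order transition.

The model is not a quantitative description of any material. Our constants are very poor, and the region (\ref{window}) has many carriers per core volume, where a real exciton system would be degenerate. Zero-point motion, which is omitted here, should suppress the classically bound pairs and raise the catastrophe density.

Three questions remain open. We have not determined how far below $z\sim\ln^{d+1}\Gamma$ the plasma can persist as a metastable state. Statement (iii) bounds the barrier in the occupation of a cell, but does not by itself give an upper bound on the lifetime for a particular kinetics. Finally, the extension to quantum carriers with an unsoftened Coulomb potential, which would apply directly to hydrogen and positronium, requires further work.

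\end{document}
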